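# Exact Duality for General MIMO Gaussian Relay Networks with Compressing Relays, and the Capacity of the Oblivious Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Gaussian multiple-access relay network with arbitrary topology and antenna numbers, together with its dual broadcast relay network. We prove that noisy network coding on the first and distributed decode-forward on the second have exactly the same rate region, once their Gaussian parameters are optimized and time sharing is allowed. This holds under a single linear constraint and, for layered networks, under per-hop constraints. An explicit *dual transformation* builds the downlink scheme from the uplink scheme. The opposite inclusion follows from a converse in which each relay's transmitter is treated as an extra receiver of a one-hop broadcast channel. This converse also determines the capacity region of the downlink cloud radio access network whose users do not know the relays' Gaussian codebooks, and that region equals the oblivious capacity region of the uplink. Without obliviousness the two capacities can differ. These results answer two questions of Liu, Liu, Patil and Yu.

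**Index Terms.** Relay networks, duality, noisy network coding, distributed decode-forward, cloud radio access, oblivious relaying.

## I. Introduction

Uplink-downlink duality replaces a difficult downlink design problem by an easier uplink one. For one hop, it identifies the capacity region of the MIMO broadcast channel (BC) with that of a multiple-access channel (MAC) [2], [3]. For amplify-and-forward (AF) relays, duality was obtained in [4] and extended to multi-hop MIMO networks with linear constraints by Liu, Lau and Liu [1].

AF relaying can be far from capacity. Two schemes that come within a constant gap in every topology are noisy network coding (NNC) for the uplink [5] and distributed decode-forward (DDF) for the downlink [6]; see also [7]. Their operations mirror each other, as observed in [6], but this does not make their rates equal. Liu, Liu, Patil and Yu [8] proved an exact duality for the two-hop cloud radio access network (C-RAN), with compression and channel coding performed in separate stages. They ended with two questions. Does such a computational duality hold for NNC and DDF in general networks? Is there a duality of capacity regions, for two hops or more? On the capacity side, the uplink C-RAN is solved when the relays are oblivious to the users' Gaussian codebooks [9]–[11]. For the downlink, inner bounds and constant-gap results are available [12], [13].

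This paper answers both questions with the key idea of [1]: freeze the relay parameters, recognize an equivalent one-hop network, and apply one-hop duality to it. Two obstacles are absent from the AF setting. A compressing relay is limited by a rate as well as by a power. Moreover, DDF is optimized over a joint law of the signals of all nodes, whereas NNC has only local parameters. We overcome both by adding *virtual links* to the equivalent network. Our contributions are as follows.

- **Exact duality in every topology.** The Gaussian NNC and DDF regions coincide (Theorem 3), with an explicit transformation (Theorem 1). Jointly Gaussian laws are optimal for DDF among all laws under which each relay input is Gaussian.
- **Capacity duality for oblivious relaying.** We determine the capacity region of the oblivious downlink C-RAN for any numbers of users, relays and antennas, under any finite set of linear constraints (Theorem 4). Under a sum power constraint it equals the uplink region of [10]. A short deduction from [14] shows that unrestricted capacity is not dual (Proposition 1).

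Section II defines the networks and regions. Section III gives the duality results, and Section IV applies them to capacity. Section V works through an example, and Section VI concludes. The longer proofs are in the Appendix.

## II. System Model and Preliminaries

Logarithms are natural, and Gaussian vectors are zero-mean and circularly symmetric. We write $r(S)=\sum_{k\in S}r_k$ and $[j]=\{1,\dots,j\}$. The principal submatrix of $A$ on the antennas of the nodes in $S$ is $[A]_S$. An empty matrix has determinant one.

### A. The Relay Network and Its Dual

There are a hub, labeled $0$, and nodes $1,\dots,N$. In the *uplink*, node $k\ge1$ sends $X_k\in\mathbb C^{b_k}$ and node $k\ge0$ receives $Y_k\in\mathbb C^{d_k}$. With $d=\sum_kd_k$, the stacked output is
$$Y=\sum_{k=1}^NH_kX_k+Z,\qquad Z\sim\mathcal{CN}(0,W),\quad W\succ0,$$
and the constraint is $\sum_k\mathbb E\|X_k\|^2\le P$. The matrices $H_k\in\mathbb C^{d\times b_k}$ are arbitrary, so direct links, cycles and self-interference are allowed. Any $b_k$ or $d_k$ may be zero. Node $k$ has a message of rate $R_k\ge0$ for the hub and a noiseless link of capacity $C_k\ge0$ to the hub. A pure relay has $R_k=0$.

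**Definition 1 (Dual network).** In the *downlink*, all messages and noiseless links are reversed. Node $k\ge0$ sends $\hat X_k\in\mathbb C^{d_k}$, and node $k\ge1$ receives
$$\hat Y_k=H_k^\dagger\hat X+\hat Z_k,\qquad \hat Z_k\sim\mathcal{CN}(0,I),$$
where $\hat X=(\hat X_0,\dots,\hat X_N)$ and the noises are independent. The constraint is $\mathbb E\hat X^\dagger W\hat X\le P$.

For $W=I$, both networks have unit noise and the same total power.

### B. Relaying Schemes and Achievable Regions

In Gaussian NNC, the inputs $X_k\sim\mathcal{CN}(0,K_k)$ are independent. Node $k\ge 1$ quantizes $Y_k$ to $\tilde Y_k$ by adding independent Gaussian noise of covariance $Q_k\succ0$, and $\tilde Y_0=Y_0$. Put $Q=\operatorname{diag}(0,Q_1,\dots,Q_N)$. For $S\subseteq[N]$, let $\bar S=\{0,\dots,N\}\setminus S$ and
$$G(S)=\log\det\Big[W+Q+\sum_{k\in S}H_kK_kH_k^\dagger\Big]_{\bar S}-\log\det(W+Q)+\sum_{k\in S}\log\det Q_k. \tag{1}$$
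This equals $I(X_S;\tilde Y_{\bar S}|X_{[N]\setminus S})-I(Y_S;\tilde Y_S|X,\tilde Y_{\bar S})$. NNC achieves $R$ if $R(S)<C(S)+G(S)$ for all nonempty $S$ [5].

DDF is specified by a joint law of $\hat X$ and auxiliary variables $U_1,\dots,U_N$, independent of the noise. Let $V_k=(U_k,\hat X_k)$ and
$$\Delta(T)=D\Big(P_{V_T}\,\Big\|\prod_{k\in T}P_{V_k}\Big),\qquad F(T)=\sum_{k\in T}I(U_k;\hat Y_k|\hat X_k)-\Delta(T). \tag{2}$$
The broadcast bound of [6], rewritten by the chain rule, says that $R$ is achievable if $R(T)<C(T)+F(T)$ for all nonempty $T\subseteq[N]$.

We impose every cut, which is the form of both bounds when every node may have a message. Both bounds allow $G$, $F$ and the power to be averaged by time sharing. Both depend on $R$ and $C$ only through the *net rate* $r=R-C\in\mathbb R^N$.

**Definition 2 (Regions).**

- $\mathcal U(W)$ is the closed convex hull of the pairs $(r,P)$ such that some $(K,Q)$ satisfies $r(S)\le G(S)$ for all $S$ and $\sum_k\operatorname{tr}K_k\le P$.
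- $\mathcal D(W)$ is the closed convex hull of the pairs $(r,P)$ such that some law satisfies $r(T)\le F(T)$ for all $T$ and $\mathbb E\hat X^\dagger W\hat X\le P$. Each of $\hat X_1,\dots,\hat X_N$ must be marginally Gaussian and nonsingular. The law is otherwise arbitrary.
- $\mathcal D_{\rm G}(W)\subseteq\mathcal D(W)$ is defined in the same way from jointly Gaussian laws.

### C. Known Results

**Fact 1 (Edmonds [15]).** Let $G$ be submodular with $G(\emptyset)=0$. The increments of $G$ along a maximal chain of subsets form a *corner point*, which satisfies $r(S)\le G(S)$ for all $S$. Every solution of these inequalities is dominated by a convex combination of corner points.

**Fact 2 (Marton coding [16, Ch. 8]).** Consider a memoryless BC with outputs $O_k$. For any joint law of auxiliaries $V_k$ and the input, the rates $[I(V_k;O_k)-I(V_k;V_1,\dots,V_{k-1})]^+$ are achievable at the average input cost of that law.

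**Fact 3 (One-hop duality [2], [3]).** Let $\rho$ be achievable on the BC with outputs $A_k^\dagger x+\mathcal{CN}(0,I)$ under $\mathbb E x^\dagger Wx\le P$. Then there are $\Sigma_k\succeq0$ with $\sum_k\operatorname{tr}\Sigma_k\le P$ such that, for all $S$,
$$\rho(S)\le\log\det\Big(W+\sum_{k\in S}A_k\Sigma_kA_k^\dagger\Big)-\log\det W.$$

## III. Duality Results for General Relay Networks

### A. From the Uplink to the Downlink

Fix $(K,Q)$ and an ordering of the nodes. After relabeling, the corner point is
$$r_k=G(\{k,\dots,N\})-G(\{k+1,\dots,N\}). \tag{3}$$
Take spectral decompositions $K_k=\sum_ip_it_it_i^\dagger$ and $Q_k=\sum_iq_iv_iv_i^\dagger$ with $p_i,q_i>0$, and embed each $v_i$ in $\mathbb C^d$ by zero padding. Each term is a *stream* of node $k$:

- a *data stream* has signature $g_i=\sqrt{p_i}H_kt_i$;
- a *quantization stream* has signature $g_i=\sqrt{q_i}\,v_i$.

Number all streams node by node, with data streams first within each node. Then $\tilde Y=\sum_ig_is_i+Z$, where the $s_i$ are independent $\mathcal{CN}(0,1)$ symbols.

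Let $\mathcal E_i$ be spanned by the hub's coordinates and the $v_j$ with $j<i$. Put $\phi_{ij}=0$ if $j=i$ or if $j<i$ is a data stream, and $\phi_{ij}=1$ otherwise. Define
$$D_i(f)=f^\dagger Wf+\sum_j\phi_{ij}|f^\dagger g_j|^2 .$$
For a data stream, choose $f_i\in\mathcal E_i\setminus\{0\}$ to maximize $|f^\dagger g_i|^2/D_i(f)$. For a quantization stream, choose $f_i\in v_i+\mathcal E_i$ to minimize $D_i(f)$. Write
$$D_i=D_i(f_i),\qquad\gamma_i=|f_i^\dagger g_i|^2/D_i.$$
A data stream with $g_i\perp\mathcal E_i$ has zero rate and is orthogonal to all earlier filters, so we discard it.

**Lemma 1 (Network equivalence).** The function $G$ is submodular, and the corner point (3) is
$$r_k=\sum_{i\text{ data stream of }k}\log(1+\gamma_i)\;-\sum_{i\text{ quantization stream of }k}\log(1+1/\gamma_i). \tag{4}$$

Appendix A gives the proof. Thus a corner point of NNC is a one-hop interference network with binary coupling matrix $(\phi_{ij})$, of the kind used in [1]. Each quantizer is a virtual link that consumes no power. As for a data link, a larger SINR $\gamma_i$ is better.

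**Definition 3 (Dual transformation).** Fix $\eta>0$. Put $c_i=p_i$ for data streams and $c_i=\eta$ for quantization streams.

*Step 1.* With $\Psi_{ij}=\phi_{ij}|f_i^\dagger g_j|^2$, solve the linear system
$$y_iD_i=c_i+\sum_j\Psi_{ji}\,y_j. \tag{5}$$

*Step 2.* Set $\hat X=\sum_i\sqrt{y_i}\,f_is_i$.

*Step 3.* For a data stream $i$ of node $k$, let
$$o_i=\sqrt{p_i}\,t_i^\dagger\hat Y_k,\qquad \ell_i=\sum_{j>i}\sqrt{y_j}\,(g_i^\dagger f_j)s_j.$$
Let $\beta_i$ be the MMSE coefficient for estimating $s_i$ from $o_i-\ell_i$, and set $u_i=s_i+\beta_i\ell_i$. The variable $U_k$ consists of the $u_i$ of node $k$.

Step 1 is the SINR duality of [17], and Step 3 is Costa's precoding [18].

**Theorem 1 (Downlink realization of a corner point).** System (5) has a unique solution, and this solution is positive. The resulting jointly Gaussian law has each $\hat X_k$, $k\ge 1$, nonsingular. It satisfies $F(T)\ge r(T)$ for every $T$, and
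$$\mathbb E\hat X^\dagger W\hat X\le\sum_k\operatorname{tr}K_k+\eta d.$$

Appendix B gives the proof.

### B. From the Downlink to the Uplink

We prove the other direction for blocks of arbitrary length and for arbitrary laws, since Section IV needs this form.

**Theorem 2 (Converse).** Let $\Gamma_k=\prod_{\tau=1}^n\mathcal{CN}(0,\Lambda_{k,\tau})$ with $\Lambda_{k,\tau}\succ0$. Let $U_1,\dots,U_N$ and $\hat X^n$ be independent of the downlink noise, with $\sum_\tau\mathbb E\hat X_\tau^\dagger W\hat X_\tau\le nP$. Define $\Delta$ as in (2), using $V_k=(U_k,\hat X_k^n)$. Suppose that $r\in\mathbb R^N$ satisfies, for all $T$,
$$n\,r(T)\le\sum_{k\in T}\Big[I(U_k;\hat Y_k^n|\hat X_k^n)-D(P_{\hat X_k^n}\|\Gamma_k)\Big]-\Delta(T). \tag{6}$$
Then $(r,P)\in\mathcal U(W)$.

The proof is in Appendix C. It lets receiver $k$ of a one-hop BC observe $\hat X_k$ almost noiselessly. The term $D(P_{\hat X_k^n}\|\Gamma_k)$ then contributes a quadratic input cost. Fact 3 turns this cost into additional receiver noise, which is exactly the uplink quantization noise.

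### C. Duality under Linear Constraints

**Theorem 3 (Duality).** For every network and every $W\succ0$,
$$\mathcal U(W)=\mathcal D_{\rm G}(W)=\mathcal D(W).$$

*Proof.* By Theorem 1 with $\eta\to0$, every corner point of $G$, paired with its power, lies in $\mathcal D_{\rm G}(W)$. Lemma 1 and Fact 1 then give $\mathcal U(W)\subseteq\mathcal D_{\rm G}(W)$. Theorem 2 with $n=1$ and $\Gamma_k=P_{\hat X_k}$ gives $\mathcal D(W)\subseteq\mathcal U(W)$. ∎

Now impose several downlink constraints $\mathbb E\hat X^\dagger W_j\hat X\le P_j$, where $W_j\succeq0$ and $\sum_jW_j\succ0$. Per-node and per-antenna constraints are examples. Define $\mathcal D_{\rm G}(W_1,\dots,W_J)$ as in Definition 2, with a vector of powers, and let $W_\lambda=\sum_j\lambda_jW_j$. The next corollary extends the one-hop minimax form of [19].

**Corollary 1 (Multiple constraints).** The point $(r,P_1,\dots,P_J)$ lies in $\mathcal D_{\rm G}(W_1,\dots,W_J)$ if and only if $(r,\sum_j\lambda_jP_j)\in\mathcal U(W_\lambda)$ for all $\lambda$ with positive entries.

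*Proof.* Necessity follows from Theorem 3. A point outside the set is strictly separated from it by a functional $w\cdot r-\sum_j\lambda_jP_j$ with $\lambda\ge0$. Powers are nonnegative, so the separation survives a small increase of every $\lambda_j$. Hence $(r,\sum_j\lambda_jP_j)\notin\mathcal D_{\rm G}(W_\lambda)=\mathcal U(W_\lambda)$ for some positive $\lambda$. ∎

Call the network *layered* if its nodes form layers $0,\dots,L$ with the following properties. Layer $0$ is the hub. Uplink signals of layer $l$ reach only layer $l-1$. Nodes of layer $L$ have $d_k=0$. The matrix $W$ is block diagonal across layers.

**Corollary 2 (Per-hop duality).** In a layered network, give uplink layer $l$ the power $P_l$. Constrain downlink layer $l-1$ by $P_l$, using its block of $W$ as the cost matrix. Then the two regions coincide.

*Proof.* The separation argument above describes the uplink set by the single constraints with layer weights $\lambda_l>0$. Multiply $K_k$ in layer $l$, and the blocks of $W$ and $Q$ in layer $l-1$, by $\lambda_l$. This leaves (1) unchanged and turns the weighted power into the total power. The uplink set for the weights $\lambda$ is therefore $\mathcal U(W_\lambda)$, and Corollary 1 applies. ∎

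This rescaling of hops is the dual scaling idea of [1].

**Remark 1 (Generality).** Reference [8] treats two hops, with all quantization streams on one side of all data streams. It also identifies uplink quantization noises with downlink multipliers, a relation that reappears in Appendix C. Theorem 3 allows any topology and any interleaving of the nodes, and it covers laws that are not jointly Gaussian. It concerns the broadcast bound of [6]. The single-destination bound of that paper, which contains partial decode-forward, is a different expression.

**Remark 2 (Computation).** For $W=I$, put $B=(I+Q)^{-1}$, with diagonal blocks $B_k$. Then
$$G(S)=\log\det\Big(I+\Big[B^{1/2}\sum_{k\in S}H_kK_kH_k^\dagger\,B^{1/2}\Big]_{\bar S}\Big)+\sum_{k\in S}\log\det(I-B_k). \tag{7}$$
The search over a network-wide downlink law thus reduces to two local matrices per node, followed by the linear system (5). Expression (7) is concave in $K$ and in $B$ separately. It is not jointly concave, and we claim no efficient global algorithm.

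## IV. Applications to Capacity Regions

A C-RAN has *users*, with $d_k=C_k=0$, and *relays*, with $b_m=R_m=0$ and $C_m>0$. The hub has no antennas. Its net-rate vector is $(R,-C)$.

### A. Oblivious Relaying

In the oblivious uplink of [9], [10], the transmitters of the wireless hop use random Gaussian codebooks. The hub knows these codebooks, and the receivers of that hop do not. We apply the same rule to the downlink.

**Definition 4 (Oblivious downlink code).** The designer chooses a blocklength $n$ and covariances $\Lambda_{m,\tau}\succ0$. Relay $m$ has $\lfloor e^{nC_m}\rfloor$ codewords, drawn independently from $\Gamma_m=\prod_\tau\mathcal{CN}(0,\Lambda_{m,\tau})$. The codebooks are independent of each other and of the independent uniform messages $M_k$.

The hub selects one codeword per relay by an arbitrary rule, knowing all messages and all codebooks. User $k$ applies an arbitrary decoder to $\hat Y_k^n$, without the relay codebooks. Error probability and power are averaged over the codebooks.

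**Theorem 4 (Oblivious downlink capacity).** Under the constraints of Corollary 1 with all $P_j>0$, the capacity region is the set of $R\ge0$ such that
$$\Big((R,-C),\ \sum_j\lambda_jP_j\Big)\in\mathcal U(W_\lambda)\quad\text{for all positive }\lambda .$$
In particular, under a sum power constraint $P$, it is the closure of the set of $R\ge0$ satisfying
$$R(T)\le\sum_{m\in S}\big(C_m+\mathbb E\log\det(I-B_m)\big)+\mathbb E\log\det\Big(I+\Big[B^{1/2}\sum_{k\in T}H_kK_kH_k^\dagger B^{1/2}\Big]_{\bar S}\Big) \tag{8}$$
for all user sets $T$ and relay sets $S$. Here $(K,B)$ ranges over finitely valued random matrices with $K_k\succeq0$, $0\preceq B_m\preceq I$ and $\mathbb E\sum_k\operatorname{tr}K_k\le P$.

*Proof.* For the converse, fix a relay set $S$ and the values of the messages. The transmitted tuple $\hat X_S^n$ is one of at most $e^{nC(S)}$ tuples of codewords, each with law $\Gamma_S=\prod_{m\in S}\Gamma_m$. By the union bound, its conditional law is at most $e^{nC(S)}\Gamma_S$.

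Take $U_k=M_k$ for users and constant $U_m$ for relays. Since the messages are independent,
$$\Delta(T\cup S)+\sum_{m\in S}D(P_{\hat X_m^n}\|\Gamma_m)=D\big(P_{M_T,\hat X_S^n}\,\|\,P_{M_T}\times\Gamma_S\big)\le nC(S).$$
Fano's inequality gives $I(M_k;\hat Y_k^n)\ge n(R_k-\delta_n)$ with $\delta_n\to0$. Hence (6) holds with $r_k=R_k-\delta_n$ and $r_m=-C_m$. Apply Theorem 2 with $W=W_\lambda$, and let $n\to\infty$.

Achievability follows from Corollary 1 and the code in Appendix D. Formula (8) is (7) averaged over time sharing. ∎

Estella Aguerri, Zaidi, Caire and Shamai [10] proved that the inequalities (8) with $T\neq\emptyset$ describe the oblivious uplink capacity region for time-shared Gaussian codebooks and unit noise. They impose a covariance constraint on each user, and a union over these constraints gives the sum power version.

The inequalities with $T=\emptyset$ change nothing. Indeed, suppose $C_m+\mathbb E\log\det(I-B_m)<0$. Setting $B_m=0$ makes each bound at least as large as the old bound with $m$ added to $S$. We conclude the following.

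**Corollary 3 (Capacity duality).** With Gaussian codebooks and equal sum power, the oblivious uplink and downlink C-RANs have the same capacity region.

### B. Unrestricted Relaying

**Proposition 1 (Failure of unrestricted duality).** Take one user and two relays, all with one antenna, with unit gains and $W=I$. For $P>0$ and $\log(1+2P)\le C_1=C_2<\infty$, the downlink capacity is $\log(1+2P)$, and the uplink capacity is strictly smaller.

*Proof.* In the downlink, the hub sends the whole message to both relays, which beamform. This attains the two-antenna capacity $\log(1+2P)$.

In the uplink, reveal $Y_2$ to the hub. The result is the symmetric Gaussian relay channel with a finite noiseless relay link, and one complex use equals two real uses. Wu, Barnes and Özgür [14] proved that, for every finite link, the capacity of this channel is strictly below its value with an infinite link. That value is $\log(1+2P)$. ∎

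The substance of this proposition is the theorem of [14]. It shows that Corollary 3 needs some restriction on the relays.

## V. A Numerical Example

Let nodes 1 and 2 be the relays of Proposition 1, and let node 3 be the user. Take $K_3=2$ and $Q_1=Q_2=1$. The filters are $f_1=(1,0)$, $f_2=(-\tfrac12,1)$ and $f_3=(1,1)$. They give
$$\Psi=\begin{pmatrix}0&0&2\\ \frac14&0&\frac12\\ 1&1&0\end{pmatrix},\qquad (D_i)=(3,2,4),\qquad(\gamma_i)=(\tfrac13,\tfrac12,2).$$
By (4), the uplink carries rate $\log3$ over links of rates $\log4$ and $\log3$.

As $\eta\to0$, system (5) gives $y=(\tfrac14,\tfrac13,\tfrac23)$. Each downlink relay then transmits with power 1, so the total power is again 2. The link rates are $\log(1/y_1)=\log4$ and $\log(1/y_2)=\log3$. The user's SINR is $(8/3)/(1+\tfrac14+\tfrac1{12})=2$, so its rate is again $\log 3$.

## VI. Conclusion

Virtual links extend the network equivalence method of [1] from amplifying relays to compressing relays. Gaussian NNC and DDF are exactly dual in every topology. For the two-hop C-RAN, duality also holds for oblivious capacity regions and fails for unrestricted ones. Beyond two hops our results concern the two inner bounds, and an operational converse for oblivious multi-hop networks remains open.

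## Appendix

### A. Proof of Lemma 1

Let $\mathbf s_k$ collect the data symbols of node $k$. By (1),
$$G(S)=h\big(\tilde Y_{\bar S},\mathbf s_{[N]\setminus S}\big)-\sum_{k\in[N]\setminus S}h(\mathbf s_k)+\sum_{k\in S}\log\det(\pi eQ_k)-\log\det\big(\pi e(W+Q)\big).$$
The first term is submodular in $S$, and the others are modular or constant. Also $G(\emptyset)=0$. Taking the difference (3) gives
$$r_k=h(\mathbf s_k)+\log\det(\pi eQ_k)-h\big(\mathbf s_k,\tilde Y_k\,\big|\,\mathbf s_1,\dots,\mathbf s_{k-1},\tilde Y_0,\dots,\tilde Y_{k-1}\big).$$

Expand the last entropy stream by stream. At stream $i$, the conditioning consists of the earlier data symbols and the projection of $\tilde Y$ onto $\mathcal E_i$.

For a data stream, the conditional variance of $s_i$ is $1/(1+\gamma_i)$, by the MMSE–SINR identity. For a discarded stream it is 1.

For a quantization stream, every $f\in v_i+\mathcal E_i$ has $f^\dagger g_i=\sqrt{q_i}$. The conditional variance of $v_i^\dagger\tilde Y$ is therefore
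$$\min_f\big(q_i+D_i(f)\big)=q_i(1+1/\gamma_i).$$
Substituting these variances proves (4). ∎

### B. Proof of Theorem 1

Let $\mathbf D=\operatorname{diag}(D_i)$. Since $D_i-\sum_j\Psi_{ij}=f_i^\dagger Wf_i>0$, the nonnegative matrix $\mathbf D^{-1}\Psi$ has all row sums below one. By the Neumann series, $(\mathbf D-\Psi)^{-1}$ exists and is nonnegative with a positive diagonal. Hence $y=(\mathbf D-\Psi^T)^{-1}c$ is positive. Summing (5) over $i$ gives
$$\mathbb E\hat X^\dagger W\hat X=\sum_iy_if_i^\dagger Wf_i=\sum_ic_i\le\sum_k\operatorname{tr}K_k+\eta d .$$

*Data streams.* For a data stream $i$, we have $\phi_{ji}=1$ exactly when $j<i$. Moreover,
$$o_i-\ell_i=\sqrt{y_i}(g_i^\dagger f_i)s_i+\sum_{j<i}\sqrt{y_j}(g_i^\dagger f_j)s_j+\sqrt{p_i}\,t_i^\dagger\hat Z_k .$$
By (5), the last two terms have total variance $y_iD_i$, so the SINR is $\gamma_i$. Thus $u_i-\beta_io_i=s_i-\beta_i(o_i-\ell_i)$ has variance $1/(1+\gamma_i)$. It follows that
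$$h(u_i|\hat Y_k)\le\log\frac{\pi e}{1+\gamma_i}. \tag{9}$$

*Quantization streams.* For a quantization stream $i$, we have $\phi_{ji}=1$ for all $j\ne i$. Also $v_i^\dagger f_i=1$, and $v_i^\dagger f_j=0$ for $j<i$. Hence $x_i:=v_i^\dagger\hat X$ equals $\sqrt{y_i}s_i$ plus a linear function of later symbols. By (5) and $\gamma_i=q_i/D_i$,
$$\mathbb E|x_i|^2=y_i+\frac{y_iD_i-\eta}{q_i}\le y_i(1+1/\gamma_i). \tag{10}$$

*Cuts.* The $x_i$ of node $k$ are the coordinates of $\hat X_k$ in an orthonormal basis. The variables $u_i$ and $x_i$ form a triangular linear image of the symbols, with diagonal entries $1$ and $\sqrt{y_i}$. Their covariance is therefore nonsingular, and (2) becomes
$$F(T)=h(V_T)-\sum_{k\in T}\big[h(\hat X_k)+h(U_k|\hat X_k,\hat Y_k)\big].$$
Apply the chain rule in decreasing stream order, and condition each term on all later symbols. This gives
$$h(V_T)\ge\sum_{\text{data}}\log(\pi e)+\sum_{\text{quantization}}\log(\pi ey_i),$$
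where the sums run over the streams of the nodes in $T$. Bound the remaining entropies by subadditivity, (9) and (10). By (4), the result is $F(T)\ge r(T)$. ∎

### C. Proof of Theorem 2

**Step 1: Weights.** Suppose $(r,P)\notin\mathcal U(W)$. The set is closed and convex, and it is stable under decreasing $r$ and increasing $P$. Hence some functional $w\cdot r-\lambda P$ with $w\ge0$ and $\lambda\ge0$ separates the point strictly.

We have $G(\{k\})\le\operatorname{tr}(W^{-1}H_kK_kH_k^\dagger)$. So there is a constant $a$ such that $r'_k\le aP'$ for all $k$ and all $(r',P')\in\mathcal U(W)$. Adding $\delta$ to each $w_k$ and $(Na+1)\delta$ to $\lambda$ therefore cannot raise the supremum over $\mathcal U(W)$. For small $\delta$, the separation persists.

After scaling and relabeling, we may assume $\lambda=1$ and $w_1\ge\dots\ge w_N>w_{N+1}:=0$. Let $\mu$ be the supremum of $w\cdot r'-P'$ over $\mathcal U(W)$, so that $w\cdot r-P>\mu$. By Lemma 1 and Fact 1, every $(K,Q)$ satisfies
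$$\sum_j(w_j-w_{j+1})G([j])-\sum_k\operatorname{tr}K_k\le\mu. \tag{11}$$

**Step 2: An equivalent one-hop BC.** Define
$$Q_{k,\tau}=w_k\Lambda_{k,\tau}^{-1},\qquad Q_\tau=\operatorname{diag}(0,Q_{1,\tau},\dots,Q_{N,\tau}),$$
$$\tilde P=\sum_\tau\mathbb E\hat X_\tau^\dagger(W+Q_\tau)\hat X_\tau .$$
Regard the whole block $\hat X^n$ as one input letter, with the quadratic cost whose mean is $\tilde P$. For $\varepsilon>0$, let receiver $k$ observe
$$O_k=\big(\hat Y_k^n,\ \hat X_k^n+\sqrt\varepsilon Z_k'\big),$$
where $Z_k'$ is independent standard Gaussian noise. Put
$$\rho_k=I(V_k;O_k)-I(V_k;V_1,\dots,V_{k-1}).$$
All divergences in (6) are finite because $r$ is finite.

Apply the chain rule to the two parts of $O_k$. Independent noise does not decrease entropy, so
$$I(V_k;O_k)\ge h(\hat X_k^n)-nd_k\log(\pi e\varepsilon)+I(U_k;\hat Y_k^n|\hat X_k^n).$$
In addition,
$$h(\hat X_k^n)=-D(P_{\hat X_k^n}\|\Gamma_k)+\sum_\tau\Big[\log\det(\pi\Lambda_{k,\tau})+\mathbb E\hat X_{k,\tau}^\dagger\Lambda_{k,\tau}^{-1}\hat X_{k,\tau}\Big].$$
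Let $\theta_k=\sum_\tau\log\det\big(\Lambda_{k,\tau}/(e\varepsilon)\big)$. Since $\Delta([j])=\sum_{k\le j}I(V_k;V_1,\dots,V_{k-1})$, hypothesis (6) yields
$$\rho([j])\ge n\,r([j])+\sum_{k\le j}\Big(\theta_k+\sum_\tau\mathbb E\hat X_{k,\tau}^\dagger\Lambda_{k,\tau}^{-1}\hat X_{k,\tau}\Big).$$
Multiply by $w_j-w_{j+1}$, sum over $j$, and subtract $\tilde P$. This gives
$$w\cdot\rho-\tilde P\ge n(w\cdot r-P)+w\cdot\theta. \tag{12}$$

**Step 3: The dual MAC.** By Fact 2, the tuple $(\rho_k^+)$ is achievable on this BC at cost $\tilde P$. Let $E_k$ embed the coordinates of node $k$ in $\mathbb C^d$. Fact 3 provides Gaussian inputs $(\xi_k^n,\zeta_k^n)$, independent across $k$, with
$$\sum_k\mathbb E\big(\|\xi_k^n\|^2+\|\zeta_k^n\|^2\big)\le\tilde P. \tag{13}$$
For every $S$, they satisfy
$$\rho(S)\le h(A_S^n)-\sum_\tau\log\det\big(\pi e(W+Q_\tau)\big), \tag{14}$$
where
$$A_{S,\tau}=\sum_{k\in S}\big(H_k\xi_{k,\tau}+\varepsilon^{-1/2}E_k\zeta_{k,\tau}\big)+\tilde Z_\tau$$
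and the noises $\tilde Z_\tau\sim\mathcal{CN}(0,W+Q_\tau)$ are independent.

**Step 4: Recovering the NNC bound.** Put $K_{k,\tau}=\mathbb E\xi_{k,\tau}\xi_{k,\tau}^\dagger$, and let $G_\tau$ be (1) evaluated at $(K_{\cdot,\tau},Q_\tau)$. Bound $h(A_S^n)$ by subadditivity, first over $\tau$ and then over the block $\bar S$ and the individual blocks $k\in S$.

The block $\bar S$ contains no $\zeta$ term. Its covariance is
$$\Big[W+Q_\tau+\sum_{k\in S}H_kK_{k,\tau}H_k^\dagger\Big]_{\bar S}.$$

A block $k\in S$ equals $\varepsilon^{-1/2}\zeta_{k,\tau}$ plus a remainder. By (13), the second moments of $\zeta_{k,\tau}$ and of the remainder are bounded independently of $\varepsilon$, because $\tilde P$ does not depend on $\varepsilon$. Any $A\in\mathbb C^{d_k}$ satisfies $h(A)\le d_k\log(\pi\sigma)+\mathbb E\|A\|^2/\sigma$ for all $\sigma>0$. With $\sigma=w_k/\varepsilon$ and the Cauchy–Schwarz inequality, the entropy of this block is at most
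$$d_k\log\frac{\pi w_k}{\varepsilon}+\frac{\mathbb E\|\zeta_{k,\tau}\|^2}{w_k}+O(\sqrt\varepsilon).$$
Here and below, $n$ is fixed.

Insert these bounds in (14), and use
$$d_k\log\frac{w_k}{e\varepsilon}=\log\det Q_{k,\tau}+\log\det\frac{\Lambda_{k,\tau}}{e\varepsilon}.$$
We obtain
$$\rho(S)\le\sum_\tau G_\tau(S)+\sum_{k\in S}\Big(\theta_k+\frac{\mathbb E\|\zeta_k^n\|^2}{w_k}\Big)+O(\sqrt\varepsilon).$$
Take $S=[j]$, multiply by $w_j-w_{j+1}$, and sum over $j$. By (13) and (11),
$$w\cdot\rho-\tilde P\le n\mu+w\cdot\theta+O(\sqrt\varepsilon). \tag{15}$$
The term $w\cdot\theta$ cancels between (12) and (15). Letting $\varepsilon\to0$ gives $w\cdot r-P\le\mu$, which contradicts Step 1. ∎

### D. Achievability in Theorem 4

We use the known joint covering scheme for the downlink [12], [13] and check that it meets Definition 4.

By Corollary 1, the point $((R,-C),P_1,\dots,P_J)$ lies in $\mathcal D_{\rm G}(W_1,\dots,W_J)$. Omit the users with $R_k=0$. Take the relays' $U_m$ to be constant, which cannot decrease $F$.

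Fix $\delta\in(0,\tfrac12)$, and approximate the point by a finite mixture of Gaussian laws. Give a fraction $\delta$ of the time to a law with independent variables and negligible power, for which $F=0$. Bars will denote time averages. If the approximation is close enough, all power constraints hold strictly, and
$$\bar F(T\cup S)>(1-2\delta)R(T)-C(S)\qquad\text{whenever }T\cup S\ne\emptyset. \tag{16}$$

Assign the laws to time slots in these proportions. Let $\Lambda_{m,\tau}$ be the covariance of $\hat X_m$ in slot $\tau$. User $k$ has a random codebook of sequences $U_k^n$, with one bin for each message of rate $(1-2\delta)R_k$. Each bin has rate
$$R_k'=\bar I(U_k;\hat Y_k)-(1-2\delta)R_k-\delta'.$$
For small $\delta'>0$, inequality (16) gives $R'(T)+C(S)>\bar\Delta(T\cup S)$ for all nonempty $T\cup S$. By the multivariate covering lemma [16, Ch. 8], with probability tending to one the hub finds a jointly typical tuple consisting of one word from each message bin and one codeword per relay. It sends the indices of the relay codewords.

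The codebook of user $k$ has total rate below $\bar I(U_k;\hat Y_k)$. Joint typicality decoding therefore succeeds, and it uses only that codebook.

We include the empirical costs in the typicality test, so successful transmissions meet the constraints with slack. If the search fails, the hub selects the first codewords. By the Cauchy–Schwarz inequality, this event contributes a vanishing expected cost. Finally, fix user codebooks with small average failure and error probabilities, keep the relay codebooks random, and let $\delta\to0$. ∎
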